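# Markus–Yamabe Fields in Dimension Three: Limit Cycles and Universality from a Degenerate Hybrid Bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a polynomial vector field of degree five on $\mathbb R^3$ that has an attracting limit cycle, although at every point all eigenvalues of its Jacobian matrix have negative real part. This answers the question whether the Markus–Yamabe conjecture can fail through a periodic orbit in dimension three. The cycle is created by eliminating a line of equilibria whose normal eigenvalues touch the imaginary axis without crossing it. As an application, we prove for every $n\ge3$ that the return maps of such polynomial fields on $\mathbb R^n$ approximate all orientation-preserving embeddings of a ball that do not expand volume.

## 1 Introduction

The eigenvalues of the Jacobian matrix decide the local stability of a hyperbolic equilibrium. Markus and Yamabe [MY60] conjectured that the same test, when passed at every point, decides global stability. We call a square matrix *Hurwitz* if all its eigenvalues have negative real part. We call a vector field $F$ on $\mathbb R^n$ *Hurwitz* if $DF(X)$ is Hurwitz for every $X\in\mathbb R^n$. The conjecture states that an equilibrium of a Hurwitz field attracts all solutions of
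$$
\dot X=F(X). \tag{1.1}
$$
It holds for $n=2$, by [Fe95, Gl95, Gu95], and fails for $n\ge3$. In this article we show that already for $n=3$ it fails through limit cycles and chaos, even for polynomial fields with bounded forward orbits.

The classical counterexamples are of two kinds.

- For $n\ge4$, Barabanov [Ba88] and Bernat and Llibre [BL96] obtained nonpolynomial Hurwitz fields with a periodic orbit. These come from Kalman's problem on systems with one scalar nonlinearity. That problem has a positive answer for $n=3$, see [Ba88], so the construction cannot reach dimension three.
- For $n\ge3$, Cima, van den Essen, Gasull, Hubbers, and Mañosas [CEGHM97] found a polynomial Hurwitz field with an orbit that escapes to infinity. Every bounded forward orbit of their three-dimensional example converges to the equilibrium.

Whether a smooth Hurwitz field on $\mathbb R^3$ can have a periodic orbit is among the open problems collected by Gasull [Ga21]. We know of no earlier answer, and of no polynomial Hurwitz field with a periodic orbit in any dimension.

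One obstacle is that an equilibrium never loses stability within the class of Hurwitz fields. López-Nieto, Lappicy, Vassena, Stuke, and Dai [LLVSD23] discovered a source of periodic orbits that needs no unstable equilibrium, which they call a *hybrid Hopf bifurcation*. They start from a line of equilibria along which a pair of eigenvalues crosses the imaginary axis, as in [FLA00], and remove the line by a small drift parallel to it. In normalized cylindrical coordinates, the leading terms are
$$
\dot\varphi=\omega,\qquad \dot r=\pm rz,\qquad \dot z=\mu-r^2. \tag{1.2}
$$
A periodic orbit forms at the radius where the imposed drift $\mu$ cancels the drift $-r^2$ generated by the oscillation. This mechanism has been applied to competing predators [LLVSD23, CDHLV25].

The theorem of [LLVSD23] cannot produce a Hurwitz field. The crossing gives the Jacobian unstable eigenvalues along half of the line, and they survive the perturbation. We keep the balance of drifts and modify (1.2) in two ways.

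- The normal eigenvalues only *touch* the imaginary axis. The exchange of stability then occurs on a thin cylinder around the line instead of on the line itself.
- The frequency depends on $z$. This *shear* has no effect on the $(r,z)$-dynamics, but it moves the eigenvalues of the Jacobian.

Our first conclusion is that, for large $M$ and then small $\mu>0$, the system
$$
\begin{aligned}
\dot y&=\big(|y|^2-z^2-\mu+i(1+3z)\big)\,y-M(|y|^2+z^2)^2\,y,\\
\dot z&=2\mu-|y|^2-7(\mu+|y|^2)\,z-M(|y|^2+z^2)^2\,z
\end{aligned} \tag{1.3}
$$
for $(y,z)\in\mathbb C\times\mathbb R\cong\mathbb R^3$ is Hurwitz and has an attracting limit cycle. Our second conclusion is that a neighborhood of this cycle can host any volume-contracting dynamics, up to an arbitrarily small error.

Section 2 states the bifurcation theorem and explains its mechanism. Section 3 states the universality theorem and its consequences. Both sections end with a discussion and open questions. All proofs are in Section 4, and Appendix A collects the Jacobian formulas.

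## 2 Main result: limit cycles of Hurwitz fields

Let $n\ge3$ and write $X=(y,z,w)\in\mathbb C\times\mathbb R\times\mathbb R^{n-3}\cong\mathbb R^n$. The variable $w$ is absent for $n=3$. We set $\rho:=|y|^2$ and define the cubic vector field $G_\mu$ by
$$
\begin{aligned}
\dot y&=\big(\rho-z^2-\mu+i(1+\beta z)\big)\,y,\\
\dot z&=\gamma\mu-\rho-\alpha(\mu+\rho)\,z,\\
\dot w&=-w.
\end{aligned} \tag{2.1}
$$
At $\mu=0$ the $z$-axis is a line of equilibria, with eigenvalues $-z^2\pm i(1+\beta z)$ in the $y$-directions. For $\mu>0$ the drift $\gamma\mu$ eliminates the line. We impose two conditions on the real constants $\alpha,\beta,\gamma$.

- **B1 (drift assumption).** $\gamma>1$.
- **B2 (shear assumption).** $4<2\beta<\alpha$.

To control the Jacobian far from the origin, we add a radial damping and consider
$$
F(X):=G_\mu(X)-M|X|^4X. \tag{2.2}
$$
System (1.3) is the case $n=3$ and $(\alpha,\beta,\gamma)=(7,3,2)$.

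**Theorem 2.1 (Limit cycles of polynomial Hurwitz fields).** *Assume **B1**–**B2**. There is $M_0>0$ such that for each $M\ge M_0$ there is $\mu_0>0$ with the following properties for all $0<\mu<\mu_0$.*

1. *The field $F$ is Hurwitz on $\mathbb R^n$. For $|X|\ge1$, the symmetric part of $DF(X)$ is negative definite.*
2. *All forward orbits are bounded, and $F$ has exactly one equilibrium.*
3. *The field $F$ has two hyperbolic periodic orbits $\Gamma_\pm=\{\rho=\rho_\pm,\ z=z_\pm,\ w=0\}$, where*
$$
\rho_\pm=\gamma\mu+O(\mu^{3/2}),\qquad z_\pm=\pm\sqrt{(\gamma-1)\mu}+O(\mu)\qquad\text{as }\mu\to0. \tag{2.3}
$$
*The orbit $\Gamma_-$ is locally exponentially stable, and $\Gamma_+$ has a two-dimensional unstable manifold. Their minimal periods are $2\pi/(1+\beta z_\pm)$.*

**Remark 2.2 (Comparison with the nondegenerate bifurcation).** The family $G_\mu$ has the line of equilibria, the Hopf point, the quadratic drift, and the parallel drift required in [LLVSD23]. Only the crossing assumption fails. The branches $\Gamma_+$ and $\Gamma_-$ correspond to the types called H and ES there. Here both emerge from the same point, and their distance from it along the line has order $\sqrt\mu$ instead of $O(\mu)$. The line of equilibria belongs to the cubic part $G_0$. The damping in (2.2) is of higher order near $\Gamma_\pm$.

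The mechanism is as follows. The two drifts in the $z$-equation cancel near the cylinder $\rho=\gamma\mu$. On this cylinder the radial growth rate is $(\gamma-1)\mu-z^2$. By **B1** it changes sign twice, and each sign change yields a periodic orbit. The constant $\beta$ plays no part in this balance.

The pointwise spectrum does depend on $\beta$. Near the origin, the $(y,z)$-block of $DG_\mu$ has one real eigenvalue and one complex pair. To leading order their real parts are
$$
-\alpha\mu-(\alpha-2\beta)\rho\qquad\text{and}\qquad-\mu-z^2-(\beta-2)\rho. \tag{2.4}
$$
Thus the shear transfers contraction from the real eigenvalue to the complex pair. Assumption **B2** says that it transfers enough, but not too much.

**Ideas of proof.** The Routh–Hurwitz criterion shows that $DG_\mu$ is Hurwitz on a ball that does not depend on $\mu$. On this ball $DG_\mu$ is diagonalized by an almost unitary matrix, so the damping cannot destabilize it, however large $M$ is. Outside the ball the damping dominates. Rotational symmetry reduces the periodic orbits to equilibria of a planar system.

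**Contributions and discussion.** Theorem 2.1 improves on the classical counterexamples in three respects.

1. It gives a periodic orbit in dimension three, which is the lowest possible dimension by the planar theorem.
2. The field is polynomial and has degree five.
3. The conjecture fails on an open set of initial conditions, although all forward orbits are bounded. Excluding escape to infinity therefore does not restore it.

**Further investigations.** We do not know the least degree of a polynomial Hurwitz field on $\mathbb R^3$ with a periodic orbit. It would also be useful to classify the unfoldings of a tangential Hopf point without rotational symmetry.

## 3 Universal dynamics of Hurwitz fields

Let $d:=n-1$ and let $\mathbb D$ be the closed unit ball in $\mathbb R^d$. Suppose that $\sigma:\mathbb R^d\to\mathbb R^n$ is an affine embedding and $\mathbb D'\supset\mathbb D$ is an open ball such that $F$ is transverse to $\sigma(\mathbb D')$. If every orbit starting in $\sigma(\mathbb D)$ comes back to $\sigma(\mathbb D')$, then the first return defines a map $\Pi:\mathbb D\to\mathbb D'$. We call $\Pi$ a *return map* of $F$.

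Return maps of Hurwitz fields obey one evident restriction. Let $\varpi$ be the flux form of $F$ on the section. Liouville's formula gives
$$
\Pi^*\varpi=\exp\Big(\int\operatorname{div}F\,dt\Big)\,\varpi,
$$
where the integral runs along the orbit until its return. Since $\operatorname{div}F<0$, we have $0<\det D\Pi<1$ in any coordinates in which $\varpi$ is the standard volume form. Up to approximation, there is no other restriction.

**Theorem 3.1 (Universality).** *Let $n\ge3$, and let $P:\mathbb D\to\mathbb R^{n-1}$ be a smooth embedding with*
$$
0<\det DP\le1. \tag{3.1}
$$
*For all $k\ge1$ and $\varepsilon>0$ there is a polynomial Hurwitz field on $\mathbb R^n$ with a return map $\Pi$ such that*
$$
\|\Pi-P\|_{C^k(\mathbb D)}<\varepsilon.
$$
*All forward orbits of this field are bounded, and it has exactly one equilibrium.*

**Corollary 3.2 (Multistability and chaos).** *There are polynomial Hurwitz fields with bounded forward orbits*

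1. *on $\mathbb R^3$ with at least $N$ attracting limit cycles, for any given $N$;*
2. *on $\mathbb R^3$ with a suspended Smale horseshoe, and hence with infinitely many periodic orbits and positive topological entropy;*
3. *on $\mathbb R^4$ with a uniformly hyperbolic chaotic attractor.*

**Ideas of proof.** We modify the field of Theorem 2.1 in a thin tube around $\Gamma_-$. In that tube the angle $\varphi$ serves as time for the transverse motion. If only one transverse coordinate is driven at each angle, then the Jacobian is block triangular to leading order. Its eigenvalues are therefore insensitive to arbitrarily strong shears, and compositions of such one-coordinate motions approximate $P$. Finally we pass to a polynomial field.

Two ingredients are borrowed. Approximation by compositions of shears goes back to Andersén [An90] for holomorphic maps and to Turaev [Tu03] for real symplectic maps. The logarithmic cutoff that joins the tube to its exterior is the device behind the local flexibility of open differential relations [Gr86, BH22]. We prove the versions that we need.

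**Contributions and discussion.** In the plane, the Hurwitz condition forces global convergence to an equilibrium. For $n\ge3$, Theorem 3.1 shows that every robust property of volume-contracting embeddings of a ball occurs for a return map of a polynomial Hurwitz field. The realization is approximate, and we obtain no bound on the degree.

**Further investigations.** We have not determined whether every strictly volume-contracting embedding is exactly a return map of a smooth Hurwitz field. Moreover, all our fields have a single equilibrium, so they do not decide whether a Hurwitz field on $\mathbb R^3$ must be injective.

## 4 Proofs of the main results

We first prove Theorem 2.1 from a local spectral estimate (Lemma 4.1). For Theorem 3.1 we approximate $P$ by simple nonautonomous flows (Lemma 4.2), insert them into a tube (Lemmas 4.3 and 4.4), and pass to polynomials (Lemma 4.5).

We use two standard facts. The real polynomial $\lambda^3+a_1\lambda^2+a_2\lambda+a_3$ has all its roots in the open left half-plane if and only if
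$$
a_1>0,\qquad 0<a_3<a_1a_2. \tag{4.1}
$$
Also, a matrix with negative definite Hermitian part is Hurwitz.

**Lemma 4.1 (Local spectrum).** *Assume **B2**. There is $\varepsilon_0\in(0,1)$ with the following property. Let $|X|\le\varepsilon_0$ and $0<\mu\le\varepsilon_0$, and let $K$ be a real symmetric matrix with $\kappa I\le K\le5\kappa I$ for some $\kappa\ge0$. Then $DG_\mu(X)-K$ is Hurwitz.*

**Proof of Lemma 4.1.** The matrix $DG_\mu$ is block diagonal, with $w$-block $-I$. By (A.3), the characteristic polynomial of the $(y,z)$-block satisfies, as $(X,\mu)\to0$ with $\mu>0$,
$$
\begin{aligned}
a_1&=(\alpha+2)\mu+(\alpha-4)\rho+2z^2,\\
a_2&=1+o(1),\\
a_3&=\alpha\mu+(\alpha-2\beta)\rho+o(\mu+\rho).
\end{aligned}
$$
Consequently
$$
a_1a_2-a_3=2\mu+(2\beta-4)\rho+2z^2+o(\mu+\rho+z^2).
$$
By **B2**, all displayed coefficients of $\mu$, $\rho$, and $z^2$ are positive. Hence (4.1) holds for small $\varepsilon_0$, and $DG_\mu(X)$ is Hurwitz.

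At $(X,\mu)=0$ the $(y,z)$-block is skew-symmetric with simple eigenvalues $0,\pm i$. So a unitary matrix $U$, equal to the identity on $w$, diagonalizes $DG_0(0)$. Because these three eigenvalues are simple, there are matrices $S=S(X,\mu)$, again equal to the identity on $w$, such that $S\to U$ as $(X,\mu)\to0$ and
$$
S^{-1}DG_\mu(X)\,S=\operatorname{diag}(\nu_1,\dots,\nu_n).
$$
Since $\|K\|\le5\kappa$, we can decrease $\varepsilon_0$, independently of $K$, so that
$$
\|S^{-1}KS-U^*KU\|\le\kappa/2.
$$
We have $U^*KU\ge\kappa I$. Therefore the Hermitian part of $S^{-1}(DG_\mu(X)-K)S$ is at most $\big(\max_j\operatorname{Re}\nu_j-\kappa/2\big)I$, which is negative definite. ∎

**Proof of Theorem 2.1.** We verify the three assertions in four steps.

**Step 1 (global Hurwitz property).** We have $DF=DG_\mu-K$, where
$$
K=M|X|^2\big(|X|^2I+4XX^{T}\big).
$$
Thus $\kappa I\le K\le5\kappa I$ with $\kappa=M|X|^4$. For $0<\mu\le\varepsilon_0$, Lemma 4.1 shows that $DF$ is Hurwitz on $|X|\le\varepsilon_0$, for every $M>0$.

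Since $G_\mu$ is cubic, $\|DG_\mu(X)\|\le C(1+|X|^2)$ with $C$ independent of $\mu\in(0,1]$. Set
$$
M_0:=2C(1+\varepsilon_0^2)\,\varepsilon_0^{-4}.
$$
For $M\ge M_0$ and $|X|\ge\varepsilon_0$ we get $\|DG_\mu(X)\|\le\kappa/2$, so the symmetric part of $DF(X)$ is negative definite. This proves assertion 1. We fix $M$ from now on.

**Step 2 (boundedness and the equilibrium).** For large $|X|$ we have $X\cdot F(X)<0$. Hence forward orbits are bounded, and $F$ has degree $(-1)^n$ on large balls. Every zero of a Hurwitz field is nondegenerate and has index $(-1)^n$. So there is exactly one zero, which proves assertion 2.

**Step 3 (existence of periodic orbits).** On the invariant subspace $w=0$ we write $y=\sqrt\rho\,e^{i\varphi}$ and obtain
$$
\dot\varphi=1+\beta z,\qquad\dot\rho=2\rho\,\tilde g(\rho,z),\qquad\dot z=\tilde f(\rho,z), \tag{4.2}
$$
where
$$
\begin{aligned}
\tilde g&=\rho-z^2-\mu-M(\rho+z^2)^2,\\
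\tilde f&=\gamma\mu-\rho-\alpha(\mu+\rho)z-M(\rho+z^2)^2z.
\end{aligned}
$$
We substitute $\mu=\nu^2$, $\rho=\nu^2\hat\rho$, and $z=\nu\hat z$. After division by $\nu^2$, the equations $\tilde g=\tilde f=0$ become
$$
\begin{aligned}
0&=\hat\rho-\hat z^2-1-M\nu^2(\hat\rho+\hat z^2)^2,\\
0&=\gamma-\hat\rho-\alpha\nu(1+\hat\rho)\hat z-M\nu^3(\hat\rho+\hat z^2)^2\hat z.
\end{aligned}
$$
By **B1**, at $\nu=0$ they have the solutions $(\hat\rho,\hat z)=(\gamma,\pm\sqrt{\gamma-1})$. The Jacobian determinant there is $-2\hat z\ne0$. The implicit function theorem gives solutions $(\rho_\pm,z_\pm)$ satisfying (2.3). For small $\mu$ we have $1+\beta z_\pm>0$, so the circles $\Gamma_\pm$ are periodic orbits with the stated periods.

**Step 4 (stability).** At $(\rho_\pm,z_\pm)$ we have
$$
\begin{aligned}
\tilde g_\rho&=1+O(\mu),&\qquad \tilde g_z&=-2z_\pm\big(1+O(\mu)\big),\\
\tilde f_\rho&=-1+O(\sqrt\mu),&\qquad \tilde f_z&=-\alpha(\mu+\rho_\pm)+O(\mu^2).
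\end{aligned}
$$
The linearization of the $(\rho,z)$-equations in (4.2) therefore has
$$
\operatorname{tr}=(2-\alpha)\rho_\pm-\alpha\mu+O(\mu^2)<0,\qquad
\det=-4\rho_\pm z_\pm\big(1+O(\sqrt\mu)\big).
$$
So $(\rho_-,z_-)$ is a hyperbolic sink and $(\rho_+,z_+)$ is a hyperbolic saddle. These equations do not involve $\varphi$, and the linearized $w$-equation decouples and contracts. Assertion 3 follows. ∎

We turn to Theorem 3.1. Let $u\in\mathbb R^d$, where $d=n-1\ge2$. We call a smooth system
$$
\frac{du}{d\varphi}=Y(u,\varphi),\qquad\varphi\in\mathbb R/2\pi\mathbb Z, \tag{4.3}
$$
*elementary* if it has the following properties.

- $Y$ and $D_uY$ are bounded, and $Y$ vanishes for $\varphi$ near $0$.
- For each $\varphi$, at most one component $Y_j(\cdot,\varphi)$ is not identically zero, and this component satisfies $\partial_{u_j}Y_j\le0$.

Its *period map* sends $u(0)$ to $u(2\pi)$.

**Lemma 4.2 (Approximation by elementary systems).** *Every smooth embedding $P:\mathbb D\to\mathbb R^d$ satisfying (3.1) is a limit in $C^\infty(\mathbb D)$ of period maps of elementary systems.*

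**Proof of Lemma 4.2.** Let $\mathcal G$ be the closure of the set of period maps under $C^\infty$-convergence on compact subsets of $\mathbb R^d$. Two elementary systems can be run one after the other at double speed. Hence $\mathcal G$ is closed under composition.

**Step 1 (shears).** Let $h$ be smooth and independent of $u_j$. Cutting off $h$ in the remaining variables shows that $u\mapsto u+h(u)e_j$ belongs to $\mathcal G$. In particular, $\mathcal G$ contains the translations and the elementary matrices, and hence $SL_d(\mathbb R)$. Conjugating by elements of $SL_d(\mathbb R)$, we find that $\mathcal G$ contains every map
$$
u\mapsto u+h(\xi\cdot u)\,v\qquad\text{with }\xi\cdot v=0. \tag{4.4}
$$

**Step 2 (divergence-free flows).** A divergence-free trigonometric polynomial is a finite sum of fields $v\cos(\xi\cdot u+\theta)$ with $\xi\cdot v=0$. The flow of each summand has the form (4.4). By the Lie–Trotter formula, the flow of the sum belongs to $\mathcal G$. Convergence of the derivatives follows by applying the same formula to the variational equations.

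Now let $V_\tau$, $0\le\tau\le1$, be a smooth family of divergence-free fields with support in a fixed compact set. We extend $V_\tau$ periodically from an arbitrarily large cube. Its Fourier partial sums are divergence-free and converge in $C^\infty$, uniformly in $\tau$. Freezing $\tau$ on short intervals shows that the time-one map of $V_\tau$ belongs to $\mathcal G$.

**Step 3 (volume-preserving embeddings).** Let $S$ be an embedding of a ball $\mathbb D_1$, concentric with and larger than $\mathbb D$, such that $\det DS=1$. We claim that $S$ agrees on $\mathbb D$ with an element of $\mathcal G$.

By Step 1 we may assume $S(0)=0$ and $DS(0)=I$. Then $S_\tau(u):=S(\tau u)/\tau$ is a smooth isotopy of volume-preserving embeddings from the inclusion to $S$. Its generating field is divergence-free on $S_\tau(\mathbb D_1)$, so its flux form is closed. Pulling back to $\mathbb D_1$ and using the Poincaré lemma, we obtain a primitive of this form that depends smoothly on $\tau$. We multiply the primitive by a cutoff that is supported in $S_\tau(\mathbb D_1)$ and equals one near $S_\tau(\mathbb D)$. The result defines a family $V_\tau$ as in Step 2, whose time-one map equals $S$ on $\mathbb D$.

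**Step 4 (volume contraction).** Replacing $P(u)$ by $P(tu)$ with $t<1$ close to $1$, we may assume that $P$ is an embedding satisfying (3.1) on a larger ball. Choose a smooth function $m\ge1$ on $\mathbb R^d$ that equals $\det D(P^{-1})$ near $P(\mathbb D)$ and equals $1$ outside a compact set. Write $u=(u',u_d)$ and define the diffeomorphism
$$
\Psi(u):=\Big(u',\int_0^{u_d}m(u',s)\,ds\Big).
$$
Then $S:=\Psi\circ P$ has Jacobian determinant one near $\mathbb D$, and $P=\Psi^{-1}\circ S$. By Step 3 it remains to show that $\Psi^{-1}\in\mathcal G$.

The function $J:=1/(m\circ\Psi^{-1})$ satisfies $0<J\le1$ and equals $1$ outside a compact set. The isotopy
$$
T_\tau(u):=\Big(u',\int_0^{u_d}J(u',s)^\tau\,ds\Big),\qquad0\le\tau\le1,
$$
joins the identity to $\Psi^{-1}$. Its generator is $Y_d\,e_d$, where
$$
Y_d(T_\tau(u),\tau)=\int_0^{u_d}(J^\tau\log J)(u',s)\,ds.
$$
This function and its first derivatives are bounded. Differentiation in $u_d$ gives
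$$
(\partial_{u_d}Y_d)(T_\tau(u),\tau)=\log J(u)\le0.
$$
Taking $\tau$ to be a nondecreasing function of $\varphi\in[0,2\pi]$ that is constant near both ends yields an elementary system with period map $\Psi^{-1}$. ∎

For an $n\times(n-1)$ matrix $B$, let $[B]$ be the $n\times n$ matrix obtained by inserting $(-1,0,\dots,0)^T$ as the second column. We define the open set
$$
\mathcal B_n:=\{B:\ [B]\text{ is Hurwitz}\}.
$$
By (A.1), matrices of the form $[B]$ are the Jacobians along a circular orbit with unit angular speed.

**Lemma 4.3 (Connectedness).** *The set $\mathcal B_3$ is connected.*

**Proof of Lemma 4.3.** We write
$$
[B]=\begin{pmatrix}p&-1&q\\ s_1&0&s_2\\ m&0&l\end{pmatrix}.
$$
Its characteristic polynomial has the coefficients
$$
a_1=-(p+l),\qquad a_2=pl-qm+s_1,\qquad a_3=s_2m-s_1l.
$$
Consider the projection $B\mapsto(p,q,m,l)$. For fixed $(p,q,m,l)$, the inequalities (4.1) are affine in $(s_1,s_2)$. So the fibers of $\mathcal B_3$ are convex.

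If $m\ne0$, the fiber is nonempty exactly when $p+l<0$: we first choose $s_1$ large and then adjust $s_2$. If $m=0$, the characteristic polynomial is $(\lambda-l)(\lambda^2-p\lambda+s_1)$, and the fiber is nonempty exactly when $p<0$ and $l<0$.

The image of the projection is therefore connected. Indeed, from any of its points we can move $(p,l)$ linearly to $(-1,-1)$ and then $(q,m)$ linearly to $(0,0)$. An open map with connected image and connected fibers has a connected domain. ∎

We now fix a field $F$ from Theorem 2.1, with $\mu$ so small that $\Gamma_-$ lies in $|X|<1$. We divide $F$ by the positive constant $1+\beta z_-$, so that $\Gamma_-$ has unit angular speed. Set $r_0:=\sqrt{\rho_-}$ and $y=re^{i\varphi}$. For $\delta>0$ we introduce the tube coordinates
$$
u:=\delta^{-1}(r-r_0,\ z-z_-,\ w)\in\mathbb R^d. \tag{4.5}
$$

**Lemma 4.4 (Insertion into a thin tube).** *Let (4.3) be elementary, and let $\eta>0$ and $R_0>0$. For all small $\delta>0$ there is a smooth Hurwitz field $F_\delta$ on $\mathbb R^n$ that equals $F$ outside an $O(\delta)$-neighborhood of $\Gamma_-$ and whose flow satisfies*
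$$
\dot\varphi=1+O(\delta),\qquad\frac{du}{d\varphi}=Y(u,\varphi)-\eta u+O(\delta)\qquad\text{for }|u|\le R_0. \tag{4.6}
$$
*The error terms are $O(\delta)$ in every $C^k$-norm with respect to $(u,\varphi)$.*

**Proof of Lemma 4.4.** All components and Jacobians are taken in the orthonormal cylindrical frame of Appendix A. Along $\Gamma_-$ we have $DF=[B_0]$ for a constant matrix $B_0\in\mathcal B_n$. Let $\iota:\mathbb R^d\to\mathbb R^n$ insert a zero as the second component, and define $B_\eta$ by
$$
B_\eta u:=-\eta\,\iota u+u_1e_2.
$$

**Step 1 (triangular matrices).** We claim that the matrices
$$
B_\eta+t\,\iota D_uY(u,\varphi),\qquad0\le t\le1, \tag{4.7}
$$
lie in a compact subset of $\mathcal B_n$. Let $j$ be the index of the component of $Y$ that may be nonzero at the angle $\varphi$.

If $j=1$, the associated $n\times n$ matrix is block upper triangular. Its eigenvalues are $-\eta$ and the roots of $\lambda^2-p\lambda+1$, where $p=-\eta+t\,\partial_{u_1}Y_1\le-\eta$.

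If $j\ge2$, it is block lower triangular. The upper block has characteristic polynomial $\lambda^2+\eta\lambda+1$. The lower block differs from $-\eta I$ in only one row, so its eigenvalues are among $-\eta$ and $-\eta+t\,\partial_{u_j}Y_j\le-\eta$.

These matrix shapes and inequalities are closed conditions, and $D_uY$ is bounded. The claim follows.

**Step 2 (a model field).** Both $B_0$ and $B_\eta$ are block diagonal, with a block in $\mathcal B_3$ and a negative multiple of the identity on $w$. By Lemma 4.3 there is a smooth path $B:\mathbb R\to\mathcal B_n$ with $B(s)=B_\eta$ for $s\le1$ and $B(s)=B_0$ for $s\ge2$.

Let $\chi:\mathbb R^d\to[0,1]$ be smooth, equal to one on $|u|\le1$, and supported in $|u|\le2$. For $R\ge\max\{R_0,1\}$ and $\Lambda>2R$ we define
$$
Z(u,\varphi):=B\Big(\frac{\log|u|}{\log\Lambda}\Big)u+\chi(u/R)\,\iota Y(u,\varphi).
$$
The first term equals $B_\eta u$ for $|u|\le\Lambda$, so $Z$ is smooth. Moreover, $Z=B_0u$ for $|u|\ge\Lambda^2$.

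For $|u|\le\Lambda$, the matrix $D_uZ$ differs from a matrix (4.7) by $O(1/R)$, because $Y$ is bounded. For $|u|\ge\Lambda$, it differs from a point of the path $B$ by $O(1/\log\Lambda)$. We fix $R$ and then $\Lambda$ so large that $D_uZ$ takes values in a compact subset of $\mathcal B_n$.

**Step 3 (rescaling).** For $\delta\Lambda^2<r_0$ we define, in the cylindrical frame and with $u$ as in (4.5),
$$
F_\delta:=F+\delta\big(Z(u,\varphi)-B_0u\big).
$$
The added term is smooth and supported in the tube $|u|\le\Lambda^2$. On this tube $DF=[B_0]+O(\delta)$. By (A.1), the added term contributes $O(\delta)$ to the second column of the Jacobian and $D_uZ-B_0$ to the other columns. Hence
$$
DF_\delta=[D_uZ]+O(\delta),
$$
which is Hurwitz for small $\delta$ by Step 2. Outside the tube, $F_\delta=F$.

Finally, the components of $F$ do not depend on $\varphi$, and their Taylor expansion on the tube is
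$$
F=r_0e_2+\delta B_0u+O(\delta^2).
$$
Thus $F_\delta=r_0e_2+\delta Z+O(\delta^2)$ in every $C^k$-norm with respect to $(u,\varphi)$. The second component divided by $r$ is $\dot\varphi$, and the other components form $\delta\dot u$. For $|u|\le R_0$ this gives (4.6). ∎

**Lemma 4.5 (Polynomial approximation).** *Let $H$ be a smooth Hurwitz field on $\mathbb R^n$ such that the symmetric part of $DH(X)$ is negative definite for $|X|\ge1$. For every $k\ge1$, there are polynomial Hurwitz fields $\tilde H$ arbitrarily $C^k$-close to $H$ on $|X|\le1$ such that $X\cdot\tilde H(X)<0$ for large $|X|$.*

**Proof of Lemma 4.5.** Choose a polynomial field $Q$ that is $C^k$-close to $H$ on $|X|\le3$. By compactness we may assume that $DQ$ is Hurwitz on $|X|\le1$ and has negative definite symmetric part on $1\le|X|\le3$. For an integer $\ell\ge1$, set
$$
\tilde H(X):=Q(X)-(|X|/2)^{2\ell}X.
$$
The Jacobian of the added term is symmetric and at most $-(|X|/2)^{2\ell}I$. We consider three regions.

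- On $|X|\le1$, the added term tends to zero in $C^k$ as $\ell\to\infty$. So $D\tilde H$ is Hurwitz there for large $\ell$.
- On $1\le|X|\le3$, the symmetric part of $D\tilde H$ is negative definite for every $\ell$.
- On $|X|\ge3$, we have $(|X|/2)^{2\ell}>\|DQ(X)\|$ for large $\ell$, because $DQ$ grows polynomially. So the symmetric part of $D\tilde H$ is again negative definite.

If also $2\ell+1>\deg Q$, then $X\cdot\tilde H(X)<0$ for large $|X|$. ∎

**Proof of Theorem 3.1.** We make four successive approximations, each with error less than $\varepsilon/4$ in $C^k(\mathbb D)$.

First, Lemma 4.2 provides an elementary system whose period map approximates $P$.

Second, we choose $\eta>0$ so small that the period map of $du/d\varphi=Y-\eta u$ approximates that of (4.3). We then choose $R_0$ such that its solutions starting in $\mathbb D$ remain in $|u|\le R_0-1$ for $0\le\varphi\le2\pi$.

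Third, we apply Lemma 4.4 and use the flat section $\{\varphi=0,\ |u|<R_0\}$, on which $u$ is an affine coordinate. For small $\delta$, the angle increases strictly along the orbits starting in $\mathbb D$, and they first return to the section after one revolution. By (4.6), the return map of $F_\delta$ converges in $C^k(\mathbb D)$ to the preceding period map as $\delta\to0$. We fix $\delta$ small enough that, in addition, the tube lies in $|X|<1$.

Fourth, $F_\delta$ satisfies the hypotheses of Lemma 4.5, by assertion 1 of Theorem 2.1. The return map depends continuously in $C^k$ on the vector field near the compact set of orbit segments involved. So a sufficiently close polynomial Hurwitz field from Lemma 4.5 has a return map $\Pi$ with $\|\Pi-P\|_{C^k(\mathbb D)}<\varepsilon$.

Boundedness of forward orbits and uniqueness of the equilibrium follow as in Step 2 of the proof of Theorem 2.1. ∎

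**Proof of Corollary 3.2.** Hyperbolic fixed points, horseshoes, and hyperbolic attractors persist under $C^1$-small perturbations; see [KH95]. It suffices to exhibit them for maps that satisfy (3.1).

For assertion 1, take
$$
P(u)=\Big(u_1+\frac{\sin(ju_1)}{2j},\ \frac{u_2}{2}\Big).
$$
This is an embedding with $1/4\le\det DP\le3/4$. The points with $\cos(ju_1)=-1$ and $u_2=0$ are hyperbolic attracting fixed points. For large $j$, at least $N$ of them lie in the interior of $\mathbb D$. Distinct fixed points of a return map give distinct periodic orbits.

For assertion 2, take the Hénon map $u\mapsto(a-u_1^2-u_2,\,u_1)$, whose Jacobian determinant is one. For large $a$ it has a compact hyperbolic invariant set on which it is conjugate to the full two-shift [DN79]. A linear rescaling places this set in the interior of $\mathbb D$.

For assertion 3, let $h$ be an orientation-preserving embedding of the unit disk into its interior with a Plykin attractor [Pl74]. Take $P(u)=(h(u_1,u_2),\,bu_3)$ with $b>0$ small. ∎

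## Appendix A. Jacobian matrices in the cylindrical frame

Write $y=re^{i\varphi}$ and $v=(z,w)$. For $r>0$, a vector field has components $(F^r,F^\varphi,F^v)$ in the orthonormal frame consisting of the radial direction, the angular direction, and the Cartesian $v$-directions. In this frame its Jacobian is
$$
DF=\begin{pmatrix}
\partial_rF^r&(\partial_\varphi F^r-F^\varphi)/r&\partial_vF^r\\
\partial_rF^\varphi&(\partial_\varphi F^\varphi+F^r)/r&\partial_vF^\varphi\\
\partial_rF^v&\partial_\varphi F^v/r&\partial_vF^v
\end{pmatrix}. \tag{A.1}
$$
This matrix is orthogonally similar to the Cartesian Jacobian.

For the field (2.1) we abbreviate
$$
g:=\rho-z^2-\mu,\qquad\Omega:=1+\beta z,\qquad c:=\alpha(\mu+\rho),\qquad\Delta:=\Omega^2+g(g+2\rho).
$$
The $(y,z)$-block of $DG_\mu$ is then
$$
\begin{pmatrix}
g+2\rho&-\Omega&-2rz\\
\Omega&g&\beta r\\
-2r(1+\alpha z)&0&-c
\end{pmatrix}. \tag{A.2}
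$$
Its characteristic polynomial $\lambda^3+a_1\lambda^2+a_2\lambda+a_3$ has the coefficients
$$
\begin{aligned}
a_1&=c-2g-2\rho,\\
a_2&=\Delta-2c(g+\rho)-4\rho z(1+\alpha z),\\
a_3&=c\Delta-2\rho(1+\alpha z)(\beta\Omega-2gz).
\end{aligned} \tag{A.3}
$$
By continuity, (A.3) also holds for $r=0$.

## References

[An90] E. Andersén, Volume-preserving automorphisms of $\mathbb C^n$, *Complex Variables Theory Appl.* 14 (1990), 223–235.

[Ba88] N. E. Barabanov, On the Kalman problem, *Siberian Math.&nbsp;J.* 29 (1988), 333–341.

[BH22] C. Bär and B. Hanke, Local flexibility for open partial differential relations, *Comm. Pure Appl. Math.* 75 (2022), 1377–1415.

[BL96] J. Bernat and J. Llibre, Counterexample to Kalman and Markus–Yamabe conjectures in dimension larger than 3, *Dynam. Contin. Discrete Impuls. Systems* 2 (1996), 337–379.

[CDHLV25] K. E. M. Church, J.-Y. Dai, O. Hénot, P. Lappicy, and N. Vassena, Global continuation of stable periodic orbits in systems of competing predators, arXiv:2504.03058.

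[CEGHM97] A. Cima, A. van den Essen, A. Gasull, E. Hubbers, and F. Mañosas, A polynomial counterexample to the Markus–Yamabe conjecture, *Adv. Math.* 131 (1997), 453–457.

[DN79] R. Devaney and Z. Nitecki, Shift automorphisms in the Hénon mapping, *Comm. Math. Phys.* 67 (1979), 137–146.

[Fe95] R. Feßler, A proof of the two-dimensional Markus–Yamabe stability conjecture and a generalization, *Ann. Polon. Math.* 62 (1995), 45–74.

[FLA00] B. Fiedler, S. Liebscher, and J. C. Alexander, Generic Hopf bifurcation from lines of equilibria without parameters: I. Theory, *J. Differential Equations* 167 (2000), 16–35.

[Ga21] A. Gasull, Some open problems in low dimensional dynamical systems, *SeMA J.* 78 (2021), 233–269.

[Gl95] A. A. Glutsyuk, Asymptotic stability of linearizations of a planar vector field with a singular point implies global stability, *Funct. Anal. Appl.* 29 (1995), 238–247.

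[Gr86] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[Gu95] C. Gutiérrez, A solution to the bidimensional global asymptotic stability conjecture, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 12 (1995), 627–671.

[KH95] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[LLVSD23] A. López-Nieto, P. Lappicy, N. Vassena, H. Stuke, and J.-Y. Dai, Hybrid bifurcations: periodicity from eliminating a line of equilibria, arXiv:2310.19604.

[MY60] L. Markus and H. Yamabe, Global stability criteria for differential systems, *Osaka Math.&nbsp;J.* 12 (1960), 305–317.

[Pl74] R. V. Plykin, Sources and sinks of A-diffeomorphisms of surfaces, *Math. USSR-Sb.* 23 (1974), 233–253.

[Tu03] D. Turaev, Polynomial approximations of symplectic dynamics and richness of chaos in non-hyperbolic area-preserving maps, *Nonlinearity* 16 (2003), 123–135.
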